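\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Glie}{\mathfrak{g}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Lo}{\mathcal{L}}
\newcommand{\K}{\mathcal{K}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\title{On the dominant monomials of minimal affinizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hernandez proved that the $q$-character of a minimal affinization has a unique dominant monomial in types $A$, $B$, $G$, and, under restrictions on the weight and the orientation, in types $C$, $D$, $F$. We remove the restrictions in types $C$, $D$ by determining all dominant monomials. For every minimal affinization of type $C$, and for the two families of type $D$ considered by Hernandez, they are indexed by explicit sets of partitions and have multiplicity $1$. As an application, the Frenkel-Mukhin algorithm is valid for all weights in one orientation, although it can fail in the other. We also prove that the multiplicities of dominant monomials are unbounded, as the rank grows, for the remaining minimal affinizations of type $D$.
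\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, $q$ is a nonzero complex number of infinite multiplicative order.

Let $\Glie$ be a simple Lie algebra and $\U_q(\Lo\Glie)$ its quantum loop algebra. Minimal affinizations, introduced by Chari \cite{C95}, are the smallest simple $\U_q(\Lo\Glie)$-modules with a given highest weight for $\U_q(\Glie)$. They include the Kirillov-Reshetikhin modules, and they were classified for regular weights in \cite{C95,CP95,CP96}.

The $q$-character of a module \cite{FR} is determined by its dominant monomials and their multiplicities \cite{FM}. The module is called special when there is only one dominant monomial, of multiplicity $1$. The Frenkel-Mukhin algorithm then computes the $q$-character. Kirillov-Reshetikhin modules are special \cite{N03,H06}. The main theorem of Hernandez \cite{H07} extends this to all minimal affinizations of types $A$, $B$, $G$. In types $C$, $D$, $F$ it covers one of the two orientations (I), (II) of the spectral parameters, under the hypothesis $\lambda_n=0$ in types $C$, $F$, and $\lambda_{n-1}=\lambda_n$ in type $D$. Further special minimal affinizations of type $C$ were found by Feng, Li and Luo \cite{FLL}, and Naoi \cite{Nao26} recently gave a sufficient condition in terms of generalized preprojective algebras. Examples in \cite{H07} show that some hypothesis is necessary.

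In the present paper we describe what replaces the special property in types $C$, $D$. For both orientations and for every weight, we list the dominant monomials and prove that each has multiplicity $1$ (Theorems \ref{thmI} and \ref{thmII}). Their number is unbounded even in a fixed rank. Two consequences of the special property nevertheless hold for all weights. First, no dominant monomial other than the highest occurs together with the corresponding antidominant monomial (Corollary \ref{twosided}). Second, the Frenkel-Mukhin algorithm is valid in orientation (II) (Theorem \ref{thmFM}).

It is natural to ask whether multiplicity $1$ holds for all minimal affinizations. The answer is no. In type $D$ there are minimal affinizations whose two spin nodes are oriented oppositely, and their dominant monomials can have arbitrarily large multiplicities (Theorem \ref{thmmult}). We do not determine the full list for these modules, nor in types $E$, $F$.

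The proof compares the $q$-character with a Pfaffian $P$ in fundamental $q$-characters. The matrices involved go back to Kuniba-Suzuki \cite{KS} and Kuniba-Nakamura-Hirota \cite{KNH}, who treated fundamental and Kirillov-Reshetikhin modules. Under the hypothesis of \cite{H07}, $P$ is the Jacobi-Trudi determinant which Nakai and Nakanishi \cite{NN1,NN2} studied by means of paths and conjectured to be the $q$-character (see \cite{Nao13,Sam} for ordinary characters). The method of Pfaffians for paths with free ends is due to Stembridge \cite{St}, and the corner weights are those of Mukhin-Young \cite{MY12}. We extract both the dominant and the antidominant monomials of $P$. The two lists are separated by a divisibility property. We prove the same property for the simple module, and this forces its $q$-character to be $P$.

The paper is organized as follows. Section \ref{back} contains background, and Section \ref{main} states the results. Section \ref{prelim} gives preliminary results on tensor products and paths. The lists are established in Section \ref{proofs}. Section \ref{appl} treats the Frenkel-Mukhin algorithm and the unbounded multiplicities.

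\section{Background}\label{back}

\subsection{Monomials and $q$-characters}

Let $\Glie$ be of type $C_n$ ($n\geq2$) or $D_n$ ($n\geq4$), with nodes $I=\{1,\dots,n\}$ and fundamental weights $\Lambda_i$. The long node in type $C$ is $n$, and the spin nodes in type $D$ are $n-1$, $n$. We have $r_i=1$, except that $r_n=2$ in type $C$. Put
$$(d,\kappa)=(n,n+1)\ \text{ in type $C$},\qquad (d,\kappa)=(n-1,n-1)\ \text{ in type $D$}.$$
The nodes $i<d$ are called \emph{inner} and the others \emph{outer}.

We write $Y_{i,p}$ for $Y_{i,q^p}$ and call $p\in\ZZ$ the parameter. Let
$$A_{i,p}=Y_{i,p-1}Y_{i,p+1}\prod_{j\sim i}Y_{j,p}^{-1},$$
except that $A_{n,p}=Y_{n,p-2}Y_{n,p+2}Y_{n-1,p-1}^{-1}Y_{n-1,p+1}^{-1}$ in type $C$. We write $M\leq m$ if $M/m$ is a product of $A_{i,p}^{-1}$. A monomial is dominant if it has no negative exponent. For $m$ dominant, $L(m)$ is the simple module of highest monomial $m$ and $\chi(m)$ is its $q$-character. The symbol $\preceq$ denotes coefficientwise inequality.

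\begin{thm}[\cite{FR,FM}]\label{image}
The polynomial $\chi(m)-m$ is a sum of monomials $M<m$, and $\chi(mm')\preceq\chi(m)\chi(m')$. The $\chi(m)$ form a basis of the ring
$$\K=\bigcap_{i\in I}\K_i,\qquad \K_i=\ZZ\big[Y_{j,p}^{\pm1},\,Y_{i,p}(1+A_{i,p+r_i}^{-1})\big]_{j\neq i,\,p\in\ZZ}.$$
In particular, an element of $\K$ is determined by the coefficients of its dominant monomials.
\end{thm}

A \emph{string} is a monomial $U=Y_{j,p}Y_{j,p+2r_j}\cdots Y_{j,p'}$.

\begin{lem}[\cite{FM,N03,H06}]\label{rn}\leavevmode
\begin{enumerate}
\item If all parameters of $m$ are $<c+r_j$, no monomial $M\leq mA_{j,c}^{-1}$ is dominant.
\item Every monomial $M\neq U$ of $\chi(U)$ satisfies $M\leq UA_{j,p'+r_j}^{-1}$.
\item Only factors $A_{j,c}^{-1}$ with $c>p$ occur in $Y_{i,p}^{-1}\chi(Y_{i,p})$.
\end{enumerate}
\end{lem}

\subsection{Restrictions}\label{restr}

For $I'\subset I$ and $m$ dominant at the nodes of $I'$, let $L_{I'}(m)$ be the $q$-character of the corresponding simple $\U_q(\Lo\Glie_{I'})$-module, lifted to $m\ZZ[A_{i,p}^{-1}]_{i\in I'}$. If $m$ is dominant, $L_{I'}(m)$ is the part of $\chi(m)$ lying in this set. For each $i$ there is a unique decomposition
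\begin{equation}\label{decomp}
\chi(m)=\sum_M\tau_i(M)L_i(M),\qquad \tau_i(M)\geq0,
\end{equation}
with $\tau_i(M)=0$ unless $M$ is dominant at $i$. See \cite[Sections 2 and 4]{H07}.

For $sl_2$, every simple module is a tensor product of modules attached to strings \cite{CP91}. Two strings in different classes modulo $2r_i$ give a simple tensor product. With the variables numbered consecutively, the $q$-character of a string $Y_1\cdots Y_l$ is
\begin{equation}\label{sl2}
\sum_{s=0}^lY_1\cdots Y_s\,Y_{s+2}^{-1}\cdots Y_{l+1}^{-1}.
\end{equation}
Finally, by \cite[Section 3]{MY14}, the Drinfeld generators and the $l$-weight spaces $V_M$ of a module satisfy
\begin{equation}\label{lroot}
x_{i,r}^{\pm}V_M\subset\bigoplus_cV_{MA_{i,c}^{\pm1}}.
\end{equation}

\subsection{Tensor products and an involution}

A tensor product of simple modules is \emph{cyclic} if it is generated by the product of the highest weight vectors.

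\begin{thm}[\cite{C02,H10,H19}]\label{cyclic}
If $V_1,\dots,V_r$ are simple and $V_a\otimes V_b$ is cyclic for all $a<b$, then $V_1\otimes\cdots\otimes V_r$ is cyclic. Fundamental modules can always be ordered so that this hypothesis holds. If $V_1\otimes V_2$ and $V_2\otimes V_1$ are both cyclic, they are simple.
\end{thm}

Let $M\mapsto M^\vee$ be the ring involution $Y_{i,p}\mapsto Y_{i,-p-2\kappa}$. It sends $A_{i,p}$ to $A_{i,-p-2\kappa}$, so it preserves $\leq$. By \cite[Section 4.2]{H07},
$$\theta:\chi(m)\mapsto\chi(m^\vee)$$
defines a ring involution of $\K$. Moreover, for $M$ dominant, the coefficient of $M^\vee$ in $\chi(m^\vee)$ equals the coefficient in $\chi(m)$ of the lowest monomial of $L(M)$. Thus the dominant monomials of $\chi(m^\vee)$ describe the antidominant monomials of $\chi(m)$.

\section{Minimal affinizations and main results}\label{main}

\subsection{Definitions}

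For $c\in\ZZ$ let $w_c=Y_{n,2c-d}$. In type $C$ put $y_c=w_c$. In type $D$ put $w'_c=Y_{n-1,2c-d}$ and $y_c=w_cw'_c$. For integers $a,b$ with $0\leq b-a\leq d$, set
$$[a,b]=\begin{cases}1&\text{if }b=a,\\ Y_{b-a,a+b}&\text{if }0<b-a<d,\\ y_b&\text{if }b-a=d.\end{cases}$$
Note that $[a,b]^\vee=[-b-\kappa,-a-\kappa]$.

\begin{defi}
A datum $(k;h_1,\dots,h_N)$ consists of a multiple $k\geq0$ of $r_n$ and integers $d\geq h_1\geq\cdots\geq h_N\geq1$, where $N\geq0$. Its monomial is $m=um_0$, with
$$u=\prod_{\substack{-k<c\leq0\\ c\equiv1\ (\mathrm{mod}\ r_n)}}w_c,\qquad m_0=\prod_{t=1}^N[t-h_t,t].$$
We put $\rho_t=t+\kappa-h_t$, so that $1\leq\rho_1<\cdots<\rho_N$.
\end{defi}

\subsection{Classification}\label{class}

Let $\lambda=\sum\lambda_i\Lambda_i$ be dominant. In type $C$, let each $i<n$ occur $\lambda_i$ times among the $h_t$, and let $k=2\lambda_n$. Up to a shift of the spectral parameter, the minimal affinizations of weight $\lambda$ are $L(m)$ and $L(m^\vee)$ \cite{C95,CP95}. They satisfy conditions (I) and (II) of \cite{H07} respectively.

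In type $D$ we may assume $\lambda_n\geq\lambda_{n-1}$. Let each $i<n$ occur $\lambda_i$ times, and let $k=\lambda_n-\lambda_{n-1}$. Again $m$ and $m^\vee$ are the monomials satisfying (I) and (II).

We also recall the following from \cite[Theorem 6.1]{CP96}. In types $D$ and $E$, suppose that $\lambda$ is nonzero at the trivalent node and on each of the three legs. Deleting a leg leaves a diagram of type $A$. An affinization of weight $\lambda$ is minimal if and only if its highest monomial restricts to that of a minimal affinization on two of these three diagrams. Conditions (I), (II) correspond to the two diagrams containing the node $1$.

\subsection{Main results}

Fix a datum. Let $\mathcal A$ be the set of partitions $\mu=(\mu_1\geq\cdots\geq\mu_N\geq0)$ such that
\begin{equation}\label{adm}
0\leq h_t-\mu_t\leq\mu_{\sigma_t}\quad(1\leq t\leq N),\qquad\text{where }\sigma_t=t+\kappa-\mu_t,
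\end{equation}
and $\mu_s=0$ for $s>N$. The $\sigma_t$ are strictly increasing. For $\mu\in\mathcal A$ define
$$m_\mu=u\prod_{s=1}^N[s-\mu_s,p_s],\qquad p_s=\begin{cases}\rho_t&\text{if $s=\sigma_t$ for some $t$},\\ s&\text{otherwise}.\end{cases}$$
The partition $\mu=h$ gives $m$.

\begin{thm}\label{thmI}
The dominant monomials of $\chi(m)$ are the $m_\mu$ with $\mu\in\mathcal A$. They are pairwise distinct and have multiplicity $1$.
\end{thm}

Let $\mathcal B$ be the set of partitions $\nu$ with at most $N$ parts such that $2\nu_t\leq\min(k,h_t)$ for $1\leq t\leq N$. In type $C$ we require in addition that $\nu_{2s-1}=\nu_{2s}$ for all $s\geq1$. For $\nu\in\mathcal B$ define
$$m^\nu=u\prod_{t=1}^N[t-h_t,t-2\nu_t]\prod_{\substack{1\leq t\leq N\\ t\equiv1\ (\mathrm{mod}\ r_n)}}\frac{w_t}{w_{t-2\nu_t}}.$$
The partition $\nu=0$ gives $m$.

\begin{thm}\label{thmII}
The dominant monomials of $\chi(m^\vee)$ are the $(m^\nu)^\vee$ with $\nu\in\mathcal B$. They are pairwise distinct and have multiplicity $1$.
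\end{thm}

For $k=0$ we have $\mathcal B=\{0\}$, which recovers \cite[Theorem 3.9]{H07} in types $C$, $D$.

As an example, take type $C_3$ and $\lambda=3\Lambda_1+2\Lambda_2+\Lambda_3$. It is observed in \cite{H07} that neither $L(m)$ nor $L(m^\vee)$ is special. The datum is $(2;2,2,1,1,1)$, and $m=Y_{3,-5}Y_{2,0}Y_{2,2}Y_{1,5}Y_{1,7}Y_{1,9}$. The other dominant monomials of $\chi(m)$ are
$$Y_{3,-5}Y_{2,0}Y_{1,3}Y_{1,5}Y_{1,7}\quad\text{and}\quad Y_{3,-5}Y_{1,1}Y_{1,3}Y_{1,5}.$$
The only other dominant monomial of $\chi(m^\vee)$ is $(Y_{3,-1}Y_{1,5}Y_{1,7}Y_{1,9})^\vee$. For $\lambda=a\Lambda_1+b\Lambda_2$ with $d\geq3$ and $a\geq\kappa-1$, the polynomial $\chi(m)$ has exactly $b+1$ dominant monomials.

Every $m_\mu$ is divisible by $u$. For $\nu\neq0$, the monomial $m^\nu$ lacks the factor $w_{1-2\nu_1}$ of $u$. Hence we get a two-sided form of the special property, valid for all weights.

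\begin{cor}\label{twosided}
Let $V=L(m)$ or $L(m^\vee)$. If a dominant monomial $M$ and the lowest monomial of $L(M)$ both occur in the $q$-character of $V$, then $M$ is the highest monomial of $V$.
\end{cor}

\begin{thm}\label{thmFM}
For every datum, the Frenkel-Mukhin algorithm started at $m^\vee$ produces $\chi(m^\vee)$.
\end{thm}

\begin{thm}\label{thmmult}
For every $N\geq2$, some minimal affinization of type $D_{3N}$ has a dominant monomial of multiplicity at least $2^{\lfloor N/2\rfloor}$.
\end{thm}

Theorems \ref{thmI} and \ref{thmII} are proved in Section \ref{proofs}, and the last two theorems in Section \ref{appl}.

\section{Preliminary results}\label{prelim}

\subsection{Adding a string on the left}

\begin{lem}\label{mono}
Let $U=Y_{j,p}\cdots Y_{j,p'}$ be a string, and let $M$ be a dominant monomial whose parameters are all $>p-2r_j$. Then $U\chi(M)\preceq\chi(UM)$.
\end{lem}

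\begin{proof}
Let $U'=Y_{j,p'+2r_j}\cdots Y_{j,T}$, where $T$ exceeds the parameters of $M$ and of all the $A_{i,c}^{-1}$ involved in $\chi(M)$. Put $W=L(UU')$.

Let $Y=Y_{i,s}$ divide $M$. We claim that $L(Y)\otimes W$ is simple. Otherwise it has a composition factor $L(M')$ with $M'<YUU'$. By Lemma \ref{rn} (1) and (2), $M'=M_1UU'$ with $M_1\neq Y$ a monomial of $\chi(Y)$. Apply $\theta$. Since $s>p-2r_j$, the same argument shows that $M_1^\vee$ is a monomial of $\chi(Y^\vee)$. By Lemma \ref{rn} (3), every factor $A_{l,c}^{-1}$ of $M_1/Y$ then satisfies both $c>s$ and $c<s$, which is absurd.

By Theorem \ref{cyclic}, $L(M)$ is a quotient of a product $V$ of fundamental modules such that $V\otimes W$ and $W\otimes V$ are cyclic. So $L(M)\otimes W$ and $W\otimes L(M)$ are cyclic, hence simple. Therefore
$$UU'\chi(M)\preceq\chi(UU'M)\preceq\chi(UM)\chi(U').$$
No monomial on the left involves $A_{j,T+r_j}^{-1}$. By Lemma \ref{rn} (2), only the highest monomial of $\chi(U')$ contributes to these monomials on the right.
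\end{proof}

\subsection{Paths}\label{paths}

The \emph{level} of a point $(a,b)\in\ZZ^2$ is $b-a$. A \emph{path from $b$ to $c$} goes from $(b,b)$ to $(c-d,c)$ in $d$ steps. A step is either a \emph{left step} $(a,e)\to(a-1,e)$, of weight $1$, or an \emph{up step} $(a,e)\to(a,e+1)$, of weight $[a,e]/[a,e+1]$. The weight of a path is the product of the weights of its steps.

A \emph{peak} is a point where an up step is followed by a left step. A \emph{valley} is a point where a left step is followed by an up step. The end $c$ is \emph{vertical} if the last step is up. Thus a valley $(a,b)$ contributes $[a,b]$ to the weight, a peak contributes $[a,b]^{-1}$, and a vertical end $c$ contributes $y_c^{-1}$.

A path without peaks is a \emph{hook}. For $0\leq c-b\leq d$ there is exactly one hook from $b$ to $c$, and its weight is $[c-d,b]/y_c$. Hooks with strictly increasing starts and strictly increasing ends are disjoint.

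Let $X(b,c)$ be the sum of the weights of the paths from $b$ to $c$. Then $X=X_1\cdots X_d$, where the nonzero entries of $X_l$ are
$$X_l(b,b)=1,\qquad X_l(b,b+1)=[b-l+1,b]/[b-l+1,b+1].$$
A \emph{family} is a set of vertex-disjoint paths. By the Lindstr\"om-Gessel-Viennot lemma, the minor $X(B,\Delta)$ is the sum of the weights of the families from $B$ to $\Delta$.

From now on we put $B=\{1-k,\dots,N\}$ and $R=\{\rho_1,\dots,\rho_N\}$.

\subsection{The case $k=0$}

The next lemma is \cite[Theorem 3.9]{H07}, except when $h_1=n$ in type $C$. We need that case as well. The proof is the elimination argument of \cite{H07,H08}.

\begin{lem}\label{special}
If $k=0$, then $L(m^\vee)$ is special.
\end{lem}

\begin{proof}
On the set $I_0$ of inner nodes, $m^\vee$ defines a minimal affinization of type $A$. This module is special and its $l$-weight spaces have dimension $1$ \cite{H07}. Its path formula \cite{MY12} reads
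$$L_{I_0}(m^\vee)=y_{c_1}\cdots y_{c_N}X(-R,\{c_1,\dots,c_N\}),\qquad c_t=d-\kappa-t.$$
If the end $c_t$ is not vertical, then neither is $c_{t-1}=c_t+1$, because the paths are disjoint. So the outer part of each monomial of $L_{I_0}(m^\vee)$ is $y_{c_1}\cdots y_{c_e}$ for some $e\geq0$.

Let $p=2c_1-d$. All parameters of $m^\vee$ are $\leq p$. Call a monomial of $V=L(m^\vee)$ \emph{low} if all its factors $A_{i,c}^{-1}$ satisfy $c+r_i\leq p$. Dominant monomials are low by Lemma \ref{rn}. It therefore suffices to prove that a low monomial has no factor $A_{j,c}^{-1}$ with $j$ outer.

Take a counterexample $M'$ with the fewest factors. By \eqref{lroot}, $V_{M'}$ is spanned by components of vectors $x_{i,r}^-v$ with $v\in V_{M'A_{i,c}}$. By minimality, every monomial of $V$ of the form $M'A_{i,c}$ belongs to $L_{I_0}(m^\vee)$. So there is exactly one such monomial $M=M'A_{j,c}$, the node $j$ is outer, and $V_M=\CC v$.

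The space $V'=\U_q(\Lo\Glie_j)v$ is an $l$-highest weight $\U_q(\Lo\Glie_j)$-module. It is stable under all the loop Cartan generators, so it contains $V_{M'}$. The part of $M$ at the node $j$ is a string ending at $p$ in type $D$, and a product of strings ending at $p$ and $p-2$ in type $C$; these strings may be empty. By \eqref{sl2}, a factor $A_{j,c'}^{-1}$ which can be applied first in the simple quotient of $V'$ satisfies $c'+r_j>p$. Hence $V_{M'}$ lies in the maximal proper submodule of $V'$, and is killed by the $x_{j,r}^+$. By \eqref{lroot} it is also killed by the $x_{i,r}^+$ for $i\neq j$. This contradicts the simplicity of $V$.
\end{proof}

\subsection{An element of $\K$}

We define a matrix $J$, a skew-symmetric matrix $\Omega$ and a vector $z$, all indexed by $\ZZ$. We also define $Z(\Delta)$ for each finite set $\Delta=\{c_1<c_2<\cdots\}$.

\emph{Type $C$.} The nonzero entries of $J$ are $J(c,c+1)=-J(c+1,c)=y_c$. Put $\Omega=J$ and $z=0$. Let $Z(\Delta)=y_{c_1}y_{c_3}\cdots$ if $\Delta$ is a disjoint union of pairs $\{c,c+1\}$, and $Z(\Delta)=0$ otherwise.

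\emph{Type $D$.} Let $(z_c,z'_c)$ be $(w_c,w'_c)$ if $c+k$ is odd, and $(w'_c,w_c)$ otherwise. Put
$$J(c,c')=\begin{cases}z_cz'_{c'}+z'_cz_{c'}&\text{if }c>c',\\ y_c&\text{if }c=c',\\ 0&\text{if }c<c',\end{cases}\qquad \Omega(c,c')=z_cz'_{c'}-J(c,c').$$
Let $Z(\Delta)=z_{c_1}z'_{c_2}z_{c_3}z'_{c_4}\cdots$.

Let $f_c$ be anticommuting variables, and let $f_\Delta$ be their product over $\Delta$ in increasing order. In both types,
$$\Psi:=\Big(1+\sum_cz_cf_c\Big)\exp\Big(\sum_{c<c'}\Omega(c,c')f_cf_{c'}\Big)=\sum_\Delta Z(\Delta)f_\Delta.$$
In type $D$ this follows by induction on $|\Delta|$: when the Pfaffian is expanded along its first row, all terms but one cancel in consecutive pairs.

Put $g_\gamma=\sum_cJ(c,\gamma)f_c$. For $\Gamma=\{\gamma_1<\cdots<\gamma_N\}$, let $\Phi(\Delta,\Gamma)$ be the coefficient of $f_\Delta$ in $\Psi g_{\gamma_1}\cdots g_{\gamma_N}$. Before any cancellation, its terms have the following form.
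\begin{itemize}
\item In type $C$, a term is a partition of $\Delta\sqcup\Gamma$ into pairs $(c,c+1)$, none of them inside $\Gamma$. Its value is $\pm\prod y_c$, the product being over the pairs.
\item In type $D$, a term involves an injection $\Gamma\to\Delta$ sending each $\gamma$ to an element $\geq\gamma$. Its degree in $w_c,w'_c$ is the number of occurrences of $c$ in $\Delta\sqcup\Gamma$.
\end{itemize}
We define
\begin{equation}\label{P}
P=\sum_{\Delta,\Gamma}X(B,\Delta)\,X(R,\Gamma)\,\Phi(\Delta,\Gamma).
\end{equation}
Let $E=XJX^T$, $F=X\Omega X^T$, $S=Xz$ and, in type $D$, $S'=Xz'$. The substitution $f_c=\sum_bX(b,c)e_b$, with anticommuting $e_b$, shows that $P$ is the coefficient of $e_B$ in
\begin{equation}\label{pf}
\Big(1+\sum_bS_be_b\Big)\exp\Big(\sum_{b<b'}F(b,b')e_be_{b'}\Big)\prod_{t=1}^N\Big(\sum_bE(b,\rho_t)e_b\Big).
\end{equation}
So $P$ is a Pfaffian. For $k=0$ it is $\det E(s,\rho_t)$.

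\begin{lem}\label{inK}
The entries of $E$, $F$, $S$, $S'$ belong to $\K$. Hence $P\in\K$.
\end{lem}

\begin{proof}
The variables of an inner node $i$ occur only in the factor $X_iX_{i+1}$. Its nonzero entries are
$$1,\qquad \frac{Y_{i,2b-i}(1+A_{i,2b-i+1}^{-1})}{[b-i,b+1]},\qquad \frac{[b-i+1,b]}{[b-i+1,b+2]},$$
and they lie in $\K_i$.

The outer variables do not occur in $X_1,\dots,X_{d-1}$. Put $x_c=[c-d+1,c]$. In type $C$, the nonzero entries of $X_dJX_d^T$ are $\pm x_c$ and $\pm(y_c+x_cx_{c+1}/y_{c+2})$, which lie in $\K_n$.

In type $D$, the vectors $X_dz$ and $X_dz'$ have entries $\hat z_c=z_c+x_c/z'_{c+1}$ and $\hat z'_c=z'_c+x_c/z_{c+1}$. For $c<c'$, the $(c,c')$ entry of $X_d\Omega X_d^T$ is $\hat z_c\hat z'_{c'}-\delta_{c',c+1}x_c$. All of these lie in $\K_{n-1}\cap\K_n$. Finally $E(b,b')=S_bS'_{b'}-F(b,b')$.
\end{proof}

\subsection{Evaluation of $\Phi$ on an interval}

\begin{lem}\label{Phi}
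Let $\Gamma=\{\gamma_1<\cdots<\gamma_N\}$ with $\gamma_1\geq1-k$. If $\gamma_N>N+\kappa-d$, then $\Phi(B,\Gamma)=0$. Otherwise the following hold.
\begin{enumerate}
\item In type $D$, $\Phi(B,\Gamma)=\prod_{c\in B}w_c\prod_t\zeta_t$, where $\zeta_t=w'_{\gamma_t}$ if $\gamma_t-t$ is even and $\zeta_t=w_{\gamma_t}$ otherwise.
\item In type $C$, let $r$ be the number of $t$ with $\gamma_t\leq t$. Then
$$\Phi(B,\Gamma)=Z(\{1-k,\dots,r\})\,Z(\{\gamma_1,\dots,\gamma_r\})\,y_{r+1}\cdots y_N.$$
\end{enumerate}
\end{lem}

\begin{proof}
If $\gamma_N>N+\kappa-d$, then $g_{\gamma_N}$ involves no $f_c$ with $c\in B$.

(1) Write $z^{(l)}$ for $z$ if $l$ is odd, and for $z'$ if $l$ is even. Let $\Delta=\{c_1<\cdots<c_r\}$ contain $\gamma$, and put
$$G_l=z^{(l+1)}_\gamma\prod_{s\leq l}z^{(s)}_{c_s}\prod_{s>l}z^{(s+1)}_{c_s}.$$
Then $Z(\Delta\setminus\{c_l\})J(c_l,\gamma)$ equals $G_l+G_{l-1}$ if $c_l>\gamma$, and $G_l$ if $c_l=\gamma$. The coefficient of $f_\Delta$ in $\Psi g_\gamma$ is the sum of these with signs $(-1)^{r-l}$. It telescopes to $G_r=Z(\Delta)z^{(r+1)}_\gamma$.

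Now $g_{\gamma_t}$ does not involve $f_{\gamma_s}$ for $s<t$. By induction on $t$, if $\Delta\supset\{\gamma_1,\dots,\gamma_t\}$ and $|\Delta|=k+t$, the coefficient of $f_\Delta$ in $\Psi g_{\gamma_1}\cdots g_{\gamma_t}$ is $Z(\Delta)\prod_{s\leq t}z^{(k+s+1)}_{\gamma_s}$. Take $t=N$ and $\Delta=B$.

(2) For $t>r$ we have $\gamma_t=t+1$. For $t=N,\dots,r+1$ in turn, the factor $g_{t+1}$ must contribute $y_tf_t$. So we may assume $r=N$, that is, $\Gamma\subset B$. Set $f_c=0$ outside $B$, and let $Q(f)=\sum y_cf_cf_{c+1}$. Take further anticommuting variables $\eta_c$, equal to $0$ outside $\Gamma$. Then
$$Q(f)+\sum_\gamma g_\gamma\eta_\gamma=Q(f+\eta)-Q(\eta).$$
The coefficient of $f_B$ in $\exp Q(f+\eta)$ is $Z(B)$. Exponentiate and compare the coefficients of $f_B\eta_\Gamma$. For $r$ odd we get $\Phi(B,\Gamma)=0$. For $r$ even we get $(-1)^{r(r-1)/2}\Phi(B,\Gamma)=(-1)^{r/2}Z(B)Z(\Gamma)$, and the two signs agree.
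\end{proof}

\section{Proof of the main results}\label{proofs}

\subsection{The dominant monomials of $P$}

\begin{prop}\label{propI}
The dominant monomials of $P$ are the $m_\mu$ with $\mu\in\mathcal A$. They are pairwise distinct and have coefficient $1$.
\end{prop}

\begin{proof}
A term of \eqref{P} consists of a family $(\alpha_s)_{s\in B}$ from $B$ to $\Delta$, a family $(\beta_t)_{1\leq t\leq N}$ from $R$ to $\Gamma$, and a term of $\Phi(\Delta,\Gamma)$. Suppose that its monomial is dominant. We use four facts.
\begin{itemize}
\item[(a)] Each peak of one family is a valley of the other.
\item[(b)] The number of up steps among the first $l$ steps of $\alpha_s$ is weakly increasing in $s$. This holds because $B$ is an interval.
\item[(c)] In type $D$, a vertical end $c$ lies in $\Delta\cap\Gamma$, and the other end at $c$ is not vertical. This is seen from the degree in $w_c,w'_c$.
\item[(d)] In type $C$, suppose that all elements of $\Delta$ beyond some bound are vertical. Then none of these elements is the larger member of its pair.
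\end{itemize}
To prove (d), let $c\in\Delta$ be the largest exception. Its factor $y_c^{-1}$ must be compensated by a pair $(c,c+1)$. The smaller member of this pair lies in $\Gamma$, so the larger lies in $\Delta$. This contradicts the choice of $c$.

\emph{Step 1: the $\alpha_s$ are hooks.} Otherwise choose a peak $(a,b)$ of some $\alpha_s$ with $a$ maximal. Let $s'>s$. At level $b-a$ the path $\alpha_{s'}$ has first coordinate $>a$, and by (b) it has already made an up step. By maximality of $a$, it is a hook with a vertical end $>a+d$. For $s'\leq s$, the path $\alpha_{s'}$ has first coordinate $<a$ at all levels $>b-a$. So the first family contains no point $(a,b')$ with $b'>b$.

By (a), some $\beta_t$ has a valley at $(a,b)$, and it has no peak above this point. Hence it has a vertical end $c=a+d$, and $c\notin\Delta$. In type $D$ this contradicts (c). In type $C$ this end must be paired with $c+1\in\Delta$, which contradicts (d).

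\emph{Step 2: the ends.} Let $\mu_s$ be the number of left steps of $\alpha_s$. By (b), $\mu_s$ is weakly decreasing. The end of $\alpha_s$ is $c_s=s+d-\mu_s$. Put $\sigma_s=c_s+\kappa-d$. Let $e$ be the largest index with $\mu_e=d$, or $e=-k$ if there is none. The vertical elements of $\Delta$ are the $c_s$ with $s>e$.

We claim that for $s>e$, the number $\sigma_s$ is a non-vertical element of $\Gamma$ matched with $c_s$. In type $D$, fact (c) gives all but the matching. The injection $\Gamma\to\Delta$ must then fix $c_N,c_{N-1},\dots,c_{e+1}$ in turn. In type $C$, fact (d) shows that $c_s$ is paired with $\sigma_s=c_s+1$, taken in $\Gamma$. If $\sigma_s$ also lies in $\Delta$, that copy contributes $y_{\sigma_s}^{-1}y_{\sigma_s}=1$. So nothing could compensate a vertical end at $\sigma_s\in\Gamma$. The claim follows.

As $|\Gamma|=N$, we get $e\geq0$. The other $e$ elements of $\Gamma$ are matched into $\{1-k,\dots,e\}$. So they are $\leq e+\kappa-d$, and they are the ends of $\beta_1,\dots,\beta_e$. For $t\leq e$, the end of $\beta_t$ is therefore at most $t+\kappa-d\leq\rho_t$. This forces $h_t=d$, and $\beta_t$ has only left steps and ends at $\sigma_t$. For $t=e,\dots,1$ in turn, $\sigma_t$ must be matched with $c_t=t$.

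Thus every $\beta_t$ goes from $\rho_t$ to $\sigma_t$ and finishes with a left step. In particular $\mu_t\leq h_t$. The term of $\Phi$ is determined and equals $+u\prod_{t=1}^Ny_{c_t}$. The whole term is
$$u\prod_{s=1}^N[s-\mu_s,s]\prod_{t=1}^N\mathrm{weight}(\beta_t).$$

\emph{Step 3: the $\beta_t$.} The valleys of the first family are among the points $(s-\mu_s,s)$. Both coordinates of these points increase strictly with $s$, so a path contains at most one of them. By (a), $\beta_t$ has at most one peak.

If $\mu_t=h_t$, then $\beta_t$ has only left steps. Otherwise it has exactly one peak, whose second coordinate is $\sigma_t$. Then $\sigma_t\leq N$, and the up steps of $\beta_t$ run from $(\sigma_t-\mu_{\sigma_t},\rho_t)$ to $(\sigma_t-\mu_{\sigma_t},\sigma_t)$. The first of these points has level $\geq0$, which is condition \eqref{adm}. So $\mu\in\mathcal A$, the term is determined by $\mu$, and its value is $m_\mu$.

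Conversely, let $\mu\in\mathcal A$. The paths just described exist. The second coordinate of $\beta_t$ at level $l$ is
$$\min\big(\sigma_t,\max(\rho_t,\sigma_t-\mu_{\sigma_t}+l)\big).$$
This is strictly increasing in $t$, so the $\beta_t$ are disjoint. Hence $m_\mu$ is a term of $P$.

\emph{Step 4: $m_\mu$ determines $\mu$.} Attach to each factor $[a,b]=[s-\mu_s,p_s]$ the Laurent polynomial $x^b+x^{a+\kappa}$. The sum over $s$ is $\sum_s(x^s+x^{\rho_s})$, which is independent of $\mu$. The monomial $m_\mu$ determines the factors with $a<b$. The other factors contribute $(1+x^\kappa)\sum x^a$, so they are determined too. This recovers the increasing sequence $(s-\mu_s)$.
\end{proof}

\subsection{The dominant monomials of $\theta(P)$}

\begin{lem}\label{thetaP}
We have $\theta(P)=\sum_{\Delta,\Gamma}X(-B,-\Delta)\,X(-R,-\Gamma)\,\Phi(\Delta,\Gamma)^\vee$.
\end{lem}

\begin{proof}
By Lemma \ref{rn}, the fundamental modules and the modules $L(y_c)$ are special. Apply Lemma \ref{inK} and Proposition \ref{propI} with $(k,N)=(0,1)$, and in type $D$ also with $(k,N)=(1,0)$. Using translations and the diagram symmetry, we get
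$$E(b,a+\kappa)=\chi([a,b])\quad(0<b-a\leq d),$$
and, in type $D$, $S_b=\chi(z_b)$ and $S'_b=\chi(z'_b)$. By definition, $E(b,b+\kappa)=1$ and $E(b,b')=0$ for $b'>b+\kappa$. The remaining entries are determined by $E(b,b')+E(b',b)$, which is $0$ in type $C$ and $S_bS'_{b'}+S'_bS_{b'}$ in type $D$. Hence
$$\theta E(b,b')=E(-b',-b),\qquad\theta S_b=S_{-b},\qquad\theta S'_b=S'_{-b}.$$
On the other hand, $J(-c',-c)^\vee=J(c,c')$, $z_{-c}^\vee=z_c$ and $(z'_{-c})^\vee=z'_c$. So applying $\theta$ and then $\vee$ to the entries of \eqref{pf} amounts to replacing $X(b,c)$ by $X(-b,-c)^\vee$. The result follows from \eqref{P}.
\end{proof}

\begin{prop}\label{propII}
The dominant monomials of $\theta(P)$ are the $(m^\nu)^\vee$ with $\nu\in\mathcal B$. They are pairwise distinct and have coefficient $1$.
\end{prop}

\begin{proof}
All the paths in Lemma \ref{thetaP} start at integers $\leq k-1$. We first prove the following.
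\begin{itemize}
\item[($*$)] If the largest end $c$ in a term exceeds $k-1$, then a variable dividing some $[a,c]$ has negative exponent.
\end{itemize}
Each path ending at $c$ reaches a point $(a,c)$ by an up step, and no path leaves that point by an up step. If such a point has level $<d$, then $[a,c]$ has negative exponent. Otherwise all ends at $c$ are vertical. In type $D$ the degree in $w_c,w'_c$ is then negative. In type $C$ the factor $\Phi^\vee$ does not involve $y_c$, since $c+1$ is not an end. This proves ($*$).

Consider a dominant term. By ($*$), the family starting at $-B$ has only left steps. So $\Delta=B$, and also $\gamma_1\geq1-k$. Nothing can compensate a peak of the second family, so it consists of the hooks from $-\rho_t$ to $-\gamma_t$. Put $b_t=\gamma_t+d-\kappa$. After applying $\vee$, the total contribution of these paths is
\begin{equation}\label{contr}
\Phi(B,\Gamma)\prod_{t=1}^N\frac{[t-h_t,b_t]}{y_{b_t}}.
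\end{equation}
By Lemma \ref{Phi} we may assume $b_t\leq t$ for all $t$. The hooks then exist exactly when $b_t\geq t-h_t$. The factor $[t-h_t,b_t]$ involves outer variables only if $h_t=d$ and $b_t=t$.

In type $D$, \eqref{contr} is $\prod_{c\in B}w_c\prod_t[t-h_t,b_t]$, divided by $w_{b_t}$ for each $t$ with $t-b_t$ even and by $w'_{b_t}$ for each other $t$. It is dominant exactly when every $t-b_t$ is even. Write $b_t=t-2\nu_t$. The inequalities on the $b_t$ say that $\nu\in\mathcal B$, and the monomial is $m^\nu$.

In type $C$, let $r$ be as in Lemma \ref{Phi}, so that $b_t<t$ for $t\leq r$ and $b_t=t$ for $t>r$. Then \eqref{contr} vanishes unless $r$ is even and $b_{t+1}=b_t+1$ for all odd $t<r$. In that case it equals
$$u\prod_{t=1}^N[t-h_t,b_t]\prod_{t<r,\ t\text{ odd}}\frac{w_t}{w_{b_t}}.$$
This is dominant exactly when $b_t$ is odd and $\geq1-k$ for all odd $t<r$. Again this means that $b_t=t-2\nu_t$ with $\nu\in\mathcal B$, and the monomial is $m^\nu$.

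It remains to see that $m^\nu$ determines $\nu$. Its degree at the node $n$ gives the number of $t$ with $h_t=d$ and $\nu_t=0$. As $\nu$ is decreasing, this identifies those $t$. For any other $t$, the factor $[t-h_t,t-2\nu_t]$ is $1$ or an inner variable. It can be read from $m^\nu$ because the numbers $t-h_t$ are distinct.
\end{proof}

\subsection{End of the proof of Theorems \ref{thmI} and \ref{thmII}}

By Propositions \ref{propI} and \ref{propII}, it suffices to prove that
\begin{equation}\label{equal}
P=\chi(m).
\end{equation}
If $k=0$, then $m^\vee$ is the only dominant monomial of $\theta(P)$. By Lemma \ref{special} the same is true of $\chi(m^\vee)$. So \eqref{equal} and both theorems hold for $k=0$.

Now let $k>0$. We show that the following two properties hold for $H=P$ and for $H=\chi(m)$.
\begin{itemize}
\item[(i)] Every dominant monomial of $H$ is divisible by $u$.
\item[(ii)] The only dominant monomial of $\theta(H)$ divisible by $u^\vee$ is $m^\vee$.
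\end{itemize}
For $P$ they follow from the two propositions and the remark before Corollary \ref{twosided}.

We prove (i) for $\chi(m)$. Let $\tilde m=y_{1-k}\cdots y_0\,m_0$. Up to translation, this is the monomial of the datum $(0;d,\dots,d,h_1,\dots,h_N)$, whose parts we index by $B$. The quotient $U=\tilde m/m$ is the string $w'_{1-k}\cdots w'_0$ in type $D$, and the string $w_{2-k}w_{4-k}\cdots w_0$ in type $C$. Lemma \ref{mono} gives $U\chi(m)\preceq\chi(\tilde m)$.

Let $M$ be a dominant monomial of $\chi(m)$. By the case $k=0$, we have $UM=\tilde m_\mu$ for some $\mu$. Since $U$ contains a variable of $y_0$, we must have $\mu_0=d$. Then $\mu_s=d$ and $p_s=s$ for all $s\leq0$. So $UM$ is divisible by $y_{1-k}\cdots y_0=Uu$, which proves (i).

We prove (ii) for $\chi(m)$. We have $\chi(m^\vee)\preceq\chi(m_0^\vee)\chi(u^\vee)$, and the string $u^\vee$ contains the largest parameter of $m^\vee$. By Lemma \ref{rn}, every dominant monomial of $\chi(m^\vee)$ has the form $M_0u^\vee$ with $M_0$ in $\chi(m_0^\vee)$. If it is divisible by $u^\vee$, then $M_0$ is dominant. So $M_0=m_0^\vee$ by Lemma \ref{special}.

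Finally write $P-\chi(m)=\sum_Mc_M\chi(M)$, using Lemma \ref{inK}. Suppose that this is not zero, and take $M$ maximal with $c_M\neq0$. Then $M$ occurs in $P-\chi(m)$, and $M^\vee$ occurs in $\theta(P)-\chi(m^\vee)$. By (i), $u$ divides $M$. By (ii), $M=m$. But $m$ has coefficient $1$ in both $P$ and $\chi(m)$, a contradiction.\qed

\section{Applications and further questions}\label{appl}

\subsection{When the lists have one element}

\begin{cor}
Let $N\geq1$, let $e$ be the number of $t$ with $h_t=h_1$, and put $h_t=0$ for $t>N$.
\begin{enumerate}
\item $L(m)$ is special if and only if $N-e\leq\kappa-h_1$.
\item $L(m^\vee)$ is special if and only if $\min(k,h_2)\leq1$ in type $C$, and if and only if $\min(k,h_1)\leq1$ in type $D$.
\end{enumerate}
\end{cor}

\begin{proof}
Let $\mu\in\mathcal A$ with $\mu\neq h$. The last $t$ with $\mu_t<h_t$ satisfies $t\geq e$, so $N\geq\sigma_t>e+\kappa-h_1$. Conversely, if $N>e+\kappa-h_1$, lowering $h_e$ by $1$ gives an element of $\mathcal A$. This proves (1), and (2) is read from the definition of $\mathcal B$.
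\end{proof}

In type $C$, the inequality in (1) is the sufficient condition found in \cite{FLL}.

\subsection{The Frenkel-Mukhin algorithm}

The algorithm \cite[Section 5.5]{FM} runs through the weights from the top and builds the decompositions \eqref{decomp}. It gives a monomial $M$ the maximum over $i$ of its coefficients in $\sum_{M'>M}\tau_i(M')L_i(M')$. By induction, it produces the $q$-character if and only if every monomial $M$ other than the highest has $\tau_i(M)=0$ for some $i$. This condition is automatic unless $M$ is dominant.

\begin{proof}[Proof of Theorem \ref{thmFM}]
Let $M=(m^\nu)^\vee$ with $\nu\neq0$, and let $t$ be the last index with $\nu_t>0$. Take the term of $\theta(P)=\chi(m^\vee)$ which gives $M$. In type $D$, change the last step of the $t$-th hook from up to left. In type $C$, do this for the hooks $t-1$ and $t$. Each affected $\gamma_s$ increases by $1$, and the paths remain disjoint.

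By Lemma \ref{Phi}, the new paths contribute a monomial $M'$. With $x_b=[b-d+1,b]$, we have
$$(M')^\vee=m^\nu\,\frac{w_bw_{b+1}}{x_b}\ \text{ in type $D$},\qquad (M')^\vee=m^\nu\,\frac{w_bw_{b+2}}{x_bx_{b+1}}\ \text{ in type $C$},$$
where $b=b_t$ and $b=b_{t-1}$ respectively. The exponents of $w_b$ and $w_{b+r_n}$ in $m^\nu$ are $0$ and $1$. So $M'=MA_{n,c}$ for some $c$, and the exponents of $Y_{n,c-r_n}$ and $Y_{n,c+r_n}$ in $M'$ are $2$ and $1$.

By ($*$), only paths with all ends $\leq k-1$ contribute to $M'$. Their contributions are nonnegative by Lemma \ref{Phi}. Hence $M'$ occurs in $\chi(m^\vee)$, and so in some $L_n(M'')$ with $\tau_n(M'')>0$.

Write $L_n(M'')$ as a product of characters \eqref{sl2}, and factor $M'$ accordingly. In one factor, the exponent at $c-r_n$ exceeds the exponent at $c+r_n$. By \eqref{sl2}, either $M'A_{n,c}^{-1}$ or $M'A_{n,c}$ then occurs in $L_n(M'')$. The second monomial has an outer exponent equal to $3$, whereas these exponents are at most $2$ in every term of Lemma \ref{thetaP}. So $M$ occurs in $L_n(M'')$, with $M''>M$. As $M$ has multiplicity $1$, we conclude that $\tau_n(M)=0$.
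\end{proof}

Nakai and Nakanishi \cite{NN3} found a simple module for which the algorithm fails. In orientation (I) it can fail even for a minimal affinization.

Take type $D_5$ and the datum $(0;3,2,1)$, so that $m=Y_{3,-1}Y_{2,2}Y_{1,5}$. By Theorem \ref{thmI}, $\chi(m)$ contains
$$M=Y_{2,0}Y_{2,2}=m\,(A_{3,0}A_{4,1}A_{5,1}A_{3,2}A_{2,3}A_{1,4})^{-1}.$$
Suppose that $M$ occurs in $L_i(M')$ for a monomial $M'>M$ of $\chi(m)$. If $i\neq2$, the part of $M'$ at the node $i$ is a string of length $2$, or $Y_{3,-1}Y_{3,1}^2Y_{3,3}$. The corresponding $sl_2$ characters do not contain the monomial $1$. If $i=2$, then $M'/m$ involves $A_{1,4}^{-1}$ and no $A_{2,p}^{-1}$. By Section \ref{restr} and Lemma \ref{rn} (3), no such monomial occurs in $\chi(Y_{3,-1})\chi(Y_{2,2})\chi(Y_{1,5})$. So $\tau_i(M)=1$ for all $i$, and the algorithm misses $M$.

\subsection{Unbounded multiplicities}

\begin{proof}[Proof of Theorem \ref{thmmult}]
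Let $n=3N$, so that $d=3N-1$. Take the datum with $k=0$ and $h_1=\cdots=h_N=2N-1$. Then $\rho_t=N+t$, and $\chi(m_0)=P$ by \eqref{equal}. For $1\leq l\leq N$ put
$$c_{2l-1}=N+3l-2,\qquad c_{2l}=N+3l-1.$$
Draw the hooks from $s$ to $c_{N+s}$ and from $N+t$ to $c_t$, for $1\leq s,t\leq N$. They meet only at the $N\times N$ grid of points $(c_{N+s}-d,N+t)$, where they cross transversally. Let $M_0$ be the product of their weights and of $w_{c_1}\cdots w_{c_{2N}}$. Its denominator divides $w'_{c_1}\cdots w'_{c_{2N}}$. We compute the coefficient of $M_0$ in \eqref{P}.

Consider a term with monomial $M_0$. The degrees in $w_c,w'_c$ show that its ends are $c_1,\dots,c_{2N}$, and they determine which ends are vertical. The inner exponents then determine the up steps on each vertical line, and hence all the steps. So the term uses the same steps as our hooks, shared between the two families.

At each crossing, the two incoming steps belong to different families, and so do the two outgoing steps. These conditions link the edges of the grid into $2N$ diagonal zigzags, along which the families alternate. Half of the zigzags join a start in $B$ to a start in $R$, so their distribution is forced. The others join the end $c_l$ to the end $c_{2N+1-l}$, and each allows two distributions. Therefore the possible sets $\Delta$ are those containing exactly one of $c_l$, $c_{2N+1-l}$ for every $l$, and each arises once.

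The coefficient of $\prod_lw_{c_l}$ in $\Phi(\Delta,\Gamma)=\det J(\Delta,\Gamma)$ is the determinant of the matrix with entry $1$ when $c-\gamma$ is positive and odd, and $0$ otherwise. If $c_1\in\Delta$, this matrix has a zero row. If $c_{2l}$ and $c_{2l+1}=c_{2l}+2$ belong to the same family, it has two equal rows or columns. In the remaining cases it is unitriangular. The symmetry $l\mapsto2N+1-l$ has $\lfloor N/2\rfloor$ orbits on the pairs $\{2l,2l+1\}$, $1\leq l<N$, and each orbit allows two choices. Hence $M_0$ has coefficient $2^{\lfloor N/2\rfloor}$ in $\chi(m_0)$.

Now let
$$U=w'_2w'_3\cdots w'_{4N-1},\qquad m_1=Y_{n,-2-d}\,Y_{n-2,1-d}\,U.$$
The monomial $m_1m_0$ restricts to minimal affinizations of type $A$ on $I\setminus\{n-1\}$ and on $\{n-2,n-1,n\}$. By Section \ref{class}, $L(m_1m_0)$ is a minimal affinization. Three applications of Lemma \ref{mono} give $m_1\chi(m_0)\preceq\chi(m_1m_0)$. The monomial $m_1M_0$ is dominant, and its multiplicity is at least $2^{\lfloor N/2\rfloor}$.
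\end{proof}

For $N=2$ the weight is $2\Lambda_3+\Lambda_4+6\Lambda_5+\Lambda_6$ in type $D_6$. Lifting a monomial from a subdiagram only adds nonnegative exponents at the other nodes. So, by Sections \ref{restr} and \ref{class}, multiplicity $1$ also fails for some minimal affinization in each of the types $D_n$ ($n\geq6$), $E_7$ and $E_8$.

\subsection{Remaining cases}

Together with \cite{H07}, our results give the dominant monomials of all minimal affinizations of types $A$, $B$, $C$, $G$. We have no corresponding list in types $E$ and $F$, or for the minimal affinizations of type $D$ which satisfy neither (I) nor (II). By Theorem \ref{thmmult}, a description of the latter has to involve unbounded multiplicities. We do not know whether multiplicity $1$ holds in types $F_4$ and $E_6$.

\begin{thebibliography}{Nao26}

\bibitem[C95]{C95} V. Chari, \emph{Minimal affinizations of representations of quantum groups: the rank 2 case}, Publ. RIMS 31 (1995), 873--911.

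\bibitem[C02]{C02} V. Chari, \emph{Braid group actions and tensor products}, Int. Math. Res. Not. (2002), 357--382.

\bibitem[CP91]{CP91} V. Chari and A. Pressley, \emph{Quantum affine algebras}, Comm. Math. Phys. 142 (1991), 261--283.

\bibitem[CP95]{CP95} V. Chari and A. Pressley, \emph{Minimal affinizations of representations of quantum groups: the nonsimply-laced case}, Lett. Math. Phys. 35 (1995), 99--114.

\bibitem[CP96]{CP96} V. Chari and A. Pressley, \emph{Minimal affinizations of representations of quantum groups: the simply laced case}, J. Algebra 184 (1996), 1--30.

\bibitem[FLL]{FLL} X.-Y. Feng, J.-R. Li and Y.-F. Luo, \emph{On the minimal affinizations over the quantum affine algebras of type $C_n$}, arXiv:1505.05928.

\bibitem[FM]{FM} E. Frenkel and E. Mukhin, \emph{Combinatorics of $q$-characters of finite-dimensional representations of quantum affine algebras}, Comm. Math. Phys. 216 (2001), 23--57.

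\bibitem[FR]{FR} E. Frenkel and N. Reshetikhin, \emph{The $q$-characters of representations of quantum affine algebras and deformations of $W$-algebras}, Contemp. Math. 248 (1999), 163--205.

\bibitem[H06]{H06} D. Hernandez, \emph{The Kirillov-Reshetikhin conjecture and solutions of $T$-systems}, J. Reine Angew. Math. 596 (2006), 63--87.

\bibitem[H07]{H07} D. Hernandez, \emph{On minimal affinizations of representations of quantum groups}, Comm. Math. Phys. 276 (2007), 221--259; arXiv:math/0607527.

\bibitem[H08]{H08} D. Hernandez, \emph{Smallness problem for quantum affine algebras and quiver varieties}, Ann. Sci. \'Ec. Norm. Sup\'er. 41 (2008), 271--306.

\bibitem[H10]{H10} D. Hernandez, \emph{Simple tensor products}, Invent. Math. 181 (2010), 649--675.

\bibitem[H19]{H19} D. Hernandez, \emph{Cyclicity and $R$-matrices}, Selecta Math. (N.S.) 25 (2019).

\bibitem[KNH]{KNH} A. Kuniba, S. Nakamura and R. Hirota, \emph{Pfaffian and determinant solutions to a discretized Toda equation for $B_r$, $C_r$ and $D_r$}, J. Phys. A 29 (1996), 1759--1766.

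\bibitem[KS]{KS} A. Kuniba and J. Suzuki, \emph{Analytic Bethe ansatz for fundamental representations of Yangians}, Comm. Math. Phys. 173 (1995), 225--264.

\bibitem[MY12]{MY12} E. Mukhin and C. A. S. Young, \emph{Path description of type $B$ $q$-characters}, Adv. Math. 231 (2012), 1119--1150.

\bibitem[MY14]{MY14} E. Mukhin and C. A. S. Young, \emph{Affinization of category $\mathcal O$ for quantum groups}, Trans. Amer. Math. Soc. 366 (2014), 4815--4847.

\bibitem[NN1]{NN1} W. Nakai and T. Nakanishi, \emph{Paths, tableaux and $q$-characters of quantum affine algebras: the $C_n$ case}, J. Phys. A 39 (2006), 2083--2115.

\bibitem[NN2]{NN2} W. Nakai and T. Nakanishi, \emph{Paths and tableaux descriptions of Jacobi-Trudi determinant associated with quantum affine algebra of type $D_n$}, J. Algebraic Combin. 26 (2007), 253--290.

\bibitem[NN3]{NN3} W. Nakai and T. Nakanishi, \emph{On Frenkel-Mukhin algorithm for $q$-character of quantum affine algebras}, arXiv:0801.2239.

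\bibitem[N03]{N03} H. Nakajima, \emph{$t$-analogs of $q$-characters of Kirillov-Reshetikhin modules of quantum affine algebras}, Represent. Theory 7 (2003), 259--274.

\bibitem[Nao13]{Nao13} K. Naoi, \emph{Demazure modules and graded limits of minimal affinizations}, Represent. Theory 17 (2013), 524--556.

\bibitem[Nao26]{Nao26} K. Naoi, \emph{Critical $K$-theory, snake modules, and minimal affinizations}, arXiv:2612.05138.

\bibitem[Sa]{Sam} S. V. Sam, \emph{Jacobi-Trudi determinants and characters of minimal affinizations}, Pacific J. Math. 272 (2014), 237--244.

\bibitem[St]{St} J. R. Stembridge, \emph{Nonintersecting paths, Pfaffians, and plane partitions}, Adv. Math. 83 (1990), 96--131.

\end{thebibliography}

\end{document}
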